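\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\ce}{\mathcal{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On the absorption of symmetric L\'evy processes with a barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start a symmetric L\'evy process with exponent $\psi$ in $(0,\infty)$ and cancel every jump that would leave the half-line. The resulting censored, or resurrected, process may still reach $0$ in finite time.

We determine when this happens, with no assumption on the L\'evy measure. For almost every starting point, absorption is possible if and only if $\int(1+\psi(\xi))^{-1}d\xi<\infty$, that is, if and only if the free process hits points. It is certain if and only if the free process is also recurrent. Both facts come from a two-sided estimate of the lifetime with absolute constants.

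The proof couples the censored process with the free one and decomposes it at the first passage over the barrier. This leads to an extension problem for nonlocal energies on a half-space, which we solve for all symmetric L\'evy measures by means of the corona theorem.

We also obtain an absorption criterion for convex polytopes, and we show that confining a symmetric random walk on $\mz^d$ to a coordinate half-space in this way never changes its recurrence type.
\end{abstract}

\section{Introduction and main results}\label{intro}

Let $X=\{X_t:t\geq0\}$ be a symmetric L\'evy process in $\mr^d$ with $X_0=0$. Thus $\me e^{i\theta\cdot X_t}=e^{-t\psi(\theta)}$, where
$$
\psi(\theta)\ =\ \frac12\sum_{j=1}^d(a_j\cdot\theta)^2+\int(1-\cos(\theta\cdot y))\,\Pi(dy)
$$
for vectors $a_j\in\mr^d$ and a symmetric L\'evy measure $\Pi$. Fix an open set $D$. Let a particle start at $x\in D$ and copy the increments of $X$, except that each jump which would carry it out of $D$ is cancelled. This defines the \emph{censored} or \emph{resurrected} process $Z$ up to a lifetime $\zeta$. If $\zeta<\infty$, the particle approaches $\partial D$ as $t\uparrow\zeta$, and we say that it is \emph{absorbed}.

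The basic problem is to decide whether absorption occurs. Bogdan, Burdzy and Chen \cite{BBC} solved it for isotropic $\alpha$-stable processes: the boundary of a bounded Lipschitz domain is reached if and only if $\alpha>1$. Wagner \cite{Wag} treated more general symmetric processes under scaling conditions on the exponent. Caballero, Chaumont and Rivero \cite{CCR} raised the question for an arbitrary L\'evy process on the half-line, and gave conditions for absorption and conditions for non-absorption in several classes. We know of no earlier criterion that covers all symmetric processes, even on the half-line. Such a criterion is given here. The general asymmetric case is not treated.

Our starting point is the way Iksanov and M\"ohle \cite{IM1,IM2} analyse a monotone random walk with a barrier. The constrained process is built from the steps of the free one, and the two agree until the first passage over the barrier. What remains is a fresh copy started at the undershoot. In the present setting this reads
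\begin{equation}\label{basic}
\zeta\ =\ T_1+\zeta'(Y_1),
\end{equation}
where $T_1$ is the exit time of $x+X$ from $D$, $Y_1$ is the position just before it, and $\zeta'(y)$ is the lifetime of an independent copy started at $y$, with $\zeta'(y):=0$ for $y\notin D$.

We write $\mmp_x$ and $\me_x$ when the particle starts at $x$, $(\cdot,\cdot)$ for the inner product in $L^2$, and $\widehat v(\theta):=\int e^{-i\theta\cdot x}v(x)\,dx$. The letter $C$ always denotes the absolute constant of Theorem \ref{ext}, while $c$ denotes positive constants which may change from line to line. For $d=1$ and $q\geq0$ put
$$
u_q\ :=\ \frac1{2\pi}\int_{\mr}\frac{d\xi}{q+\psi(\xi)}\ \in\ (0,\infty],
$$
and agree that $1/\infty=0$. We begin with a quantitative result.

\begin{thm}\label{main}
Let $d=1$ and $D=(0,\infty)$. For every symmetric L\'evy process and every $q>0$,
$$
\frac1{Cq\,u_q}\ \leq\ \int_0^\infty\me_xe^{-q\zeta}\,dx\ \leq\ \frac1{2q\,u_q}.
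$$
\end{thm}

The upper bound is attained by Brownian motion. The next theorem gives the classification.

\begin{thm}\label{class}
Let $d=1$ and $D=(0,\infty)$.
\begin{enumerate}
\item[(i)] If $u_1=\infty$, then $\mmp_x\{\zeta<\infty\}=0$ for almost every $x>0$. This holds for every $x>0$ if the resolvent of $X$ is absolutely continuous.
\item[(ii)] If $u_1<\infty$ and $u_0=\infty$, then $\mmp_x\{\zeta<\infty\}=1$ for every $x>0$.
\item[(iii)] If $u_0<\infty$, then $0<\mmp_x\{\zeta<\infty\}<1$ for every $x>0$.
\end{enumerate}
\end{thm}

\begin{rem}
Unless $X$ is compound Poisson, $u_1<\infty$ means that $X$ hits points. In that case $1/(2qu_q)$ is the integral in Theorem \ref{main} with $\zeta$ replaced by the hitting time of $0$ for the free process, and $u_0=\infty$ means that $X$ is recurrent (see \cite{Ber}, Sections I.4 and II.5). For a half-space in $\mr^d$ with unit normal $\nu$, the lifetime depends only on $\nu\cdot X$. Hence both theorems apply with the exponent $\xi\mapsto\psi(\xi\nu)$.
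\end{rem}

In bounded domains with flat faces the criterion takes the following form.

\begin{thm}\label{poly}
Let $D\subset\mr^d$ be a bounded open convex polytope. Then $\mmp_x\{\zeta<\infty\}=0$ for almost every $x\in D$ if and only if
\begin{equation}\label{polar}
\int_\mr\frac{d\xi}{1+\psi(\xi\nu)}\ =\ \infty
\end{equation}
for the unit normal $\nu$ of every $(d-1)$-dimensional face of $D$.
\end{thm}

The last result of this section needs some further notation. Put $\Delta_yv(x):=v(x+y)-v(x)$ and
$$
\ce^D(v)\ :=\ \frac12\sum_{j=1}^d\int_D(a_j\cdot\nabla v)^2dx+\frac12\iint 1_{\{x\in D,\,x+y\in D\}}(\Delta_yv(x))^2\,dx\,\Pi(dy),
$$
with derivatives in the sense of distributions. Let $\ce^D_q(v):=\ce^D(v)+q(v,v)$ for $q>0$, and use the same symbols for the corresponding bilinear forms. The real functions $v\in L^2(D)$ with $\ce^D(v)<\infty$ form a Hilbert space $W(D)$. The closure of $C_c^\infty(D)$ in it is denoted by $W_0(D)$. For $D=\mr^d$ we drop the superscript. Then $C_c^\infty(\mr^d)$ is dense, $\ce_q(v)=(2\pi)^{-d}\int(q+\psi)|\widehat v|^2$, and the square of the dual norm is
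$$
N_q(\varphi)\ :=\ \frac1{(2\pi)^d}\int\frac{|\widehat\varphi(\theta)|^2}{q+\psi(\theta)}\,d\theta .
$$
Finally, let $H:=\{x\in\mr^d:x_1>0\}$.

\begin{thm}\label{ext}
There is an absolute constant $C$ such that, for every $d$, every symmetric L\'evy process in $\mr^d$ and every $q>0$,
\begin{equation}\label{key}
(\varphi,v)^2\ \leq\ C\,N_q(\varphi)\,\ce^H_q(v),\qquad\varphi\in L^2(H),\ v\in W(H),
\end{equation}
where $\varphi$ is extended by zero. Consequently, every $v\in W(H)$ has an extension $\widetilde v\in W(\mr^d)$ with $\ce_q(\widetilde v)\leq C\ce_q^H(v)$.
\end{thm}

Two methods have been used for the absorption problem. One works directly with the chain of resurrection points, as in \cite{CCR}. The other, due to \cite{BBC}, relates absorption to a capacity. It requires an extension theorem, which \cite{BBC} and \cite{Wag} take from the theory of Besov spaces. If $d=1$ and $\Pi$ has a non-increasing density on $(0,\infty)$, even reflection is an adequate extension. In general reflection admits no uniform bound: for $\Pi=\delta_1+\delta_{-1}$, $q=\varepsilon^2$ and $v(x)=e^{-\varepsilon x}\sin 2\pi x$, the energy on the half-line is of order $\varepsilon$, whereas that of the even extension is of order $1$. Nor can $\Pi$ be smoothed first, since smoothing may change the answer (Remark \ref{example}).

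We proceed as follows. Iterating (\ref{basic}) expresses the resolvent of $Z$ as a series of free pieces, and summing the series brings in the form $\ce^D$. The passage from there to a capacity follows the plan of \cite{BBC}. The new step is Theorem \ref{ext}. Under the Laplace transform, the increments of a function on the half-line correspond to the multipliers $1-e^{-ys}$, and (\ref{key}) becomes a B\'ezout equation for these multipliers. We show that, after division by the Wiener--Hopf factor of $q+\psi$, they satisfy Carleson's corona condition with the constant $1/7$, whatever $\Pi$ may be.

The coupling is constructed in Section \ref{coupl}, and Theorem \ref{ext} is proved in Section \ref{energy}. Sections \ref{pmain}, \ref{pclass} and \ref{ppoly} contain the proofs of Theorems \ref{main}, \ref{class} and \ref{poly}. Section \ref{walks} gives an application to random walks, and Section \ref{general} describes what remains open.

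\section{A coupling}\label{coupl}

Fix an open set $D$ and $x\in D$. Put $T_0:=0$ and $Y_0:=x$. Given $T_n<\infty$ and $Y_n\in D$, define
\begin{align*}
T_{n+1}&\ :=\ \inf\{t>T_n:Y_n+X_t-X_{T_n}\notin D\},\\
Z_t&\ :=\ Y_n+X_t-X_{T_n},\qquad T_n\leq t<T_{n+1},
\end{align*}
and $Y_{n+1}:=Z_{T_{n+1}-}$ if $T_{n+1}<\infty$. If $T_{n+1}=\infty$ or $Y_{n+1}\notin D$, stop and set $\zeta:=T_{n+1}$. If the construction never stops, set $\zeta:=\lim_nT_n$. Suppose that this limit is finite. Then the cancelled jumps tend to zero, and so does the oscillation of $X$ on $[T_n,\zeta)$. Hence the distance from $Z_t$ to $\partial D$ tends to zero as $t\uparrow\zeta$.

This is the piecing-out procedure of \cite{INW}, realized on the probability space of $X$ as in \cite{IM2}. The strong Markov property of $X$ at $T_1$ gives (\ref{basic}).

For $q>0$ and Borel $g\geq0$ define
$$
R_qg(x):=\me_x\int_0^\zeta e^{-qt}g(Z_t)\,dt,\qquad G_qg(x):=\me_x\int_0^{T_1}e^{-qt}g(x+X_t)\,dt .
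$$
Note that $\me_xe^{-q\zeta}=1-qR_q1(x)$. The function $\kappa(x):=\Pi\{y:x+y\notin D\}$ is locally bounded on $D$.

\begin{lemma}\label{series}
Put $Kf:=G_q(\kappa f)$. Then $R_qg=\sum_{n\geq0}K^nG_qg$.
\end{lemma}

\begin{proof}
The compensation formula for the jumps of $X$ gives
$$
\me_x\big[e^{-qT_1}f(Y_1);\,T_1<\infty,\,Y_1\in D\big]\ =\ \me_x\int_0^{T_1}e^{-qt}(\kappa f)(x+X_t)\,dt\ =\ Kf(x).
$$
By the strong Markov property at $T_1,\ldots,T_n$, the interval $[T_n,T_{n+1})$ therefore contributes $K^nG_qg$ to $R_qg$.
\end{proof}

The next statement is known in the settings of \cite{BBC} and \cite{Wag}. We derive it from Lemma \ref{series} for all symmetric processes.

\begin{assertion}\label{form}
If $g\in L^2(D)$, then $R_qg\in W_0(D)$ and
\begin{equation}\label{weak}
\ce_q^D(R_qg,v)\ =\ (g,v),\qquad v\in W_0(D).
\end{equation}
In particular, $R_q$ is symmetric and $q\|R_qg\|_1\leq\|g\|_1$.
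\end{assertion}

\begin{proof}
We may assume that $g\geq0$. Let $V$ be the closure of $C_c^\infty(D)$ in $W(\mr^d)$, with the inner product $\ce_q$. The resolvent of the killed process satisfies $G_qg\in V$ and $\ce_q(G_qg,v)=(g,v)$ for $v\in V$ (\cite{FOT}, Theorems 4.4.2 and 4.4.3). Moreover, $V\subset W_0(D)$ and
\begin{equation}\label{split}
\ce_q(f,v)\ =\ \ce_q^D(f,v)+\int_D\kappa fv\,dx,\qquad f,v\in V.
\end{equation}
Thus $\ce_q(\widetilde Kf,v)=\int\kappa fv$ defines an operator $\widetilde K$ on $V$ of norm at most one.

Let $0\leq f\in V$ and $g_k:=\min(\kappa f,k)1_{\{|x|\leq k\}}$. Then $G_qg_k\uparrow Kf$. Also $\ce_q(G_qg_k,v)=(g_k,v)\to\int\kappa fv$ for every $v\in V$, so $G_qg_k\to\widetilde Kf$ weakly. Hence $Kf=\widetilde Kf$.

For $0<r<1$ the series $f_r:=\sum_nr^nK^nG_qg$ therefore converges in $V$, and $f_r=G_qg+r\widetilde Kf_r$. By (\ref{split}),
\begin{equation}\label{abel}
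\ce_q^D(f_r,v)+(1-r)\int_D\kappa f_rv\,dx\ =\ (g,v),\qquad v\in V.
\end{equation}
The choice $v=f_r$ shows that $\ce_q^D(f_r)\leq(g,g)/q$. By Lemma \ref{series}, $f_r\uparrow R_qg$ as $r\uparrow1$. Hence $R_qg\in W_0(D)$, and the convergence also holds weakly in that space. If $v\in C_c^\infty(D)$, then $\kappa v\in L^2(D)$ and the second term in (\ref{abel}) tends to zero. This proves (\ref{weak}). Symmetry follows, and the $L^1$ bound is a consequence of symmetry and $qR_q1\leq1$.
\end{proof}

\section{Results on the energy in a half-space}\label{energy}

\subsection{A B\'ezout equation}

Let $H^\infty$ be the algebra of bounded analytic functions on $\{\operatorname{Re}s>0\}$. We use Carleson's corona theorem \cite{Car} with a bound that does not depend on the number of functions. In this form it is due to Rosenblum \cite{Ros} and Tolokonnikov \cite{Tol}. It is usually stated for the disc and is conformally invariant.

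\medskip\noindent
{\bf Corona theorem.} {\it For every $\delta\in(0,1)$ there is $M(\delta)<\infty$ with the following property. If $n\in\mn$ and $\Theta_0,\ldots,\Theta_n\in H^\infty$ satisfy $\delta^2\leq\sum_j|\Theta_j(s)|^2\leq1$ for all $s$, then there are $\Lambda_0,\ldots,\Lambda_n\in H^\infty$ with $\sum_j\Theta_j\Lambda_j=1$ and $\sum_j|\Lambda_j(s)|^2\leq M(\delta)$ for all $s$.}

\medskip
We take $C:=M(1/7)$.

\begin{lemma}\label{bezout}
Let $q>0$, and let $m_j>0$, $t_j\geq0$ and $|z_j|=1$ for $1\leq j\leq n$. Put
$$
F_0(s):=\sqrt q,\qquad F_j(s):=\sqrt{m_j}\,(1-z_je^{-t_js}),\qquad|F|^2:=\sum_{j=0}^n|F_j|^2 .
$$
There are $\Gamma_0,\ldots,\Gamma_n\in H^\infty$ such that $\sum_jF_j\Gamma_j=1$ and
$$
\sum_j|\Gamma_j(i\xi)|^2\ \leq\ C\,|F(i\xi)|^{-2}\quad\text{for almost every }\xi\in\mr.
$$
\end{lemma}

\begin{proof}
Let $s=\sigma+i\xi$ with $\sigma>0$. We first show that
\begin{equation}\label{harnack}
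|F(i\xi+i\sigma t)|\ \leq\ (4+|t|)\,|F(s)|,\qquad t\in\mr .
\end{equation}
Fix $j\geq1$ and write $a:=\sigma t_j$, $r:=e^{-a}$ and $z:=z_je^{-it_j\xi}$. Since $1-r\geq a/(1+a)$,
$$
|1-e^{-iat}|\ \leq\ \min(2,a|t|)\ \leq\ (2+|t|)\frac a{1+a}\ \leq\ (2+|t|)(1-r).
$$
Together with $1-r\leq|1-rz|$ this gives
$$
|1-ze^{-iat}|\ \leq\ |1-rz|+(1-r)+|1-e^{-iat}|\ \leq\ (4+|t|)\,|1-rz| .
$$
Thus (\ref{harnack}) holds for each component, and hence for $F$.

On the imaginary axis $|F|$ is bounded and bounded away from zero. Let $\Phi$ be the outer function with boundary modulus $|F|$. Then $\Phi$ and $1/\Phi$ belong to $H^\infty$, and
$$
\log|\Phi(s)|\ =\ \frac1\pi\int_\mr\log|F(i\xi+i\sigma t)|\,\frac{dt}{1+t^2}.
$$
We have $4+|t|\leq\sqrt5\,|t+2i|$, and the Poisson integral of $\log|t+2i|$ at the point $i$ equals $\log3$. So (\ref{harnack}) yields
$$
|\Phi(s)|\ \leq\ 3\sqrt5\,|F(s)|\ \leq\ 7\,|F(s)| .
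$$
The functions $\Theta_j:=F_j/\Phi$ therefore satisfy $\sum_j|\Theta_j|^2\geq1/49$. They also satisfy $\sum_j|\Theta_j|^2\leq1$, because this sum is bounded, subharmonic and equal to one almost everywhere on the boundary. Apply the corona theorem and set $\Gamma_j:=\Lambda_j/\Phi$.
\end{proof}

\subsection{Proof of Theorem \ref{ext}}

For a measure $\mu$ on $\{y_1\geq0\}$ put
$$
\psi_\mu(\theta):=\int|1-e^{-i\theta\cdot y}|^2\mu(dy),\qquad\ce_\mu(v):=\int\|\Delta_yv\|^2_{L^2(H)}\,\mu(dy).
$$
By symmetry, the jump parts of $\psi$ and $\ce^H$ have this form with $\mu=\Pi_+:=\Pi|_{\{y_1>0\}}+\frac12\Pi|_{\{y_1=0\}}$. We first prove (\ref{key}) with $(\psi_\mu,\ce_\mu)$ in place of $(\psi,\ce^H)$, for finite $\mu$.

Suppose that $\mu$ consists of masses $m_j$ at points $(t_j,y_j')\in[0,\infty)\times\mr^{d-1}$, $1\leq j\leq n$. Denote by $\varphi_\eta,v_\eta\in L^2(0,\infty)$ the Fourier transforms of $\varphi,v$ in the last $d-1$ variables, evaluated at $\eta$. (For $d=1$ there is no $\eta$.) Fix $\eta$, put $z_j:=e^{-i\eta\cdot y_j'}$, and define operators on $L^2(0,\infty)$ by
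$$
\tau_jw(t)\ :=\ z_j\,w(t-t_j)1_{\{t>t_j\}} .
$$
Their adjoints are $\tau_j^*w(t)=\bar z_j\,w(t+t_j)$. Thus $(\tau_j^*-I)v_\eta$ is the partial Fourier transform of $\Delta_{(t_j,y_j')}v$.

The Laplace transform $\mathcal L$ maps $L^2(0,\infty)$ onto the Hardy space $H^2$. It turns $\sqrt{m_j}(I-\tau_j)$ into multiplication by the function $F_j$ of Lemma \ref{bezout}, and $|F(i\xi)|^2=q+\psi_\mu(\xi,\eta)$. Define $w_j\in L^2(0,\infty)$ by $\mathcal Lw_j=\Gamma_j\,\mathcal L\varphi_\eta$. By that lemma,
$$
\varphi_\eta=\sqrt q\,w_0+\sum_{j=1}^n\sqrt{m_j}\,(I-\tau_j)w_j,\qquad
\sum_{j=0}^n\|w_j\|^2\leq\frac C{2\pi}\int\frac{|\widehat\varphi(\xi,\eta)|^2\,d\xi}{q+\psi_\mu(\xi,\eta)} .
$$
Take the inner product of the first identity with $v_\eta$. The Cauchy--Schwarz inequality gives
$$
|(\varphi_\eta,v_\eta)|^2\ \leq\ \frac C{2\pi}\int\frac{|\widehat\varphi(\xi,\eta)|^2\,d\xi}{q+\psi_\mu(\xi,\eta)}\;\Big(q\|v_\eta\|^2+\sum_{j=1}^nm_j\|(I-\tau_j^*)v_\eta\|^2\Big).
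$$
Now take square roots, integrate over $\eta$, and use the Cauchy--Schwarz inequality and Plancherel's theorem. This proves (\ref{key}) for finitely supported $\mu$.

A finite measure $\mu$ is a weak limit of finitely supported measures $\mu_k$ on $\{y_1\geq0\}$. Then $\psi_{\mu_k}\to\psi_\mu$ pointwise. Also $\ce_{\mu_k}(v)\to\ce_\mu(v)$, since $y\mapsto\|\Delta_yv\|_{L^2(H)}^2$ is bounded and continuous. By dominated convergence, (\ref{key}) holds for $\mu$.

In the general case, change signs so that each $a_j$ has a nonnegative first coordinate, and let
$$
\mu_\varepsilon\ :=\ \Pi_+|_{\{|y|>\varepsilon\}}+\frac1{2\varepsilon^2}\sum_{j=1}^d\delta_{\varepsilon a_j}.
$$
Then $\psi_{\mu_\varepsilon}\to\psi$ pointwise as $\varepsilon\downarrow0$. Since $H+ta_j\subset H$ for $t\geq0$, we have $\|\Delta_{\varepsilon a_j}v\|_{L^2(H)}\leq\varepsilon\|a_j\cdot\nabla v\|_{L^2(H)}$, and hence $\ce_{\mu_\varepsilon}(v)\leq\ce^H(v)$. Dominated convergence gives (\ref{key}).

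Finally, regard $L^2(H)$ as a subspace of the dual of $W(\mr^d)$. By (\ref{key}), the functional $\varphi\mapsto(\varphi,v)$ has squared norm at most $C\ce_q^H(v)$ on this subspace. A norm-preserving extension is represented by some $\widetilde v\in W(\mr^d)$, and $\widetilde v=v$ almost everywhere on $H$. \hfill$\Box$

\subsection{The capacity of a point}

In this subsection $d=1$. Let $\mathcal C$ be the set of functions in $C_c^\infty(\mr)$ which equal $1$ in a neighbourhood of $0$. The first assertion below is classical.

\begin{lemma}\label{cap}
Let $q>0$. Then $\inf_{v\in\mathcal C}\ce_q(v)=1/u_q$. If $u_q<\infty$ and $v$ is the restriction to $H=(0,\infty)$ of a function in $C_c^\infty(\mr)$, then
\begin{equation}\label{trace}
v(0)^2\ \leq\ C\,u_q\,\ce_q^H(v).
\end{equation}
\end{lemma}

\begin{proof}
A continuous functional on $W(\mr)$ that annihilates all test functions vanishing near $0$ is a distribution $\varphi$ supported at $0$. So $\widehat\varphi$ is a polynomial. Since $N_q(\varphi)<\infty$ and $\psi(\xi)\leq c(1+\xi^2)$, this polynomial is constant. As $N_q(\delta_0)=u_q$, the annihilator is spanned by $\delta_0$ if $u_q<\infty$ and is trivial otherwise. The infimum is the squared distance from a fixed element of $\mathcal C$ to the test functions vanishing near $0$. By duality it equals $1/u_q$.

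For (\ref{trace}), use (\ref{key}) with $\varphi=\varepsilon^{-1}1_{(0,\varepsilon)}$. Since $|\widehat\varphi|\leq1$, we have $N_q(\varphi)\leq u_q$, and it remains to let $\varepsilon\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pmain}

Here $D=H=(0,\infty)$. Put $h_q(x):=\me_xe^{-q\zeta}$. Fix $\chi\in C_c^\infty(\mr)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$, and let $\chi_n(x):=\chi(x/n)$.

\begin{lemma}\label{cutoff}
There are $b_n\in L^1(H)\cap L^\infty(H)$ with $\|b_n\|_\infty\to0$ such that $\ce^H(w,\chi_n)=(w,b_n)$ for all $w\in W(H)$.
\end{lemma}

\begin{proof}
Since $\chi_n'$ vanishes near $0$, the Gaussian part equals $-\frac12a_1^2(w,\chi_n'')$. By symmetry, the jumps with $|y|>\varepsilon$ contribute
$$
-\int_0^\infty w(x)\int_{\{|y|>\varepsilon,\ x+y>0\}}\Delta_y\chi_n(x)\,\Pi(dy)\,dx .
$$
If $x>0$, $x+y\leq0$ and $|y|<n$, then $\Delta_y\chi_n(x)=0$. Letting $\varepsilon\downarrow0$, we obtain the identity with
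\begin{align*}
b_n(x)\ :=\ &-\frac{a_1^2}2\chi_n''(x)-\frac12\int\big(\Delta_y\chi_n(x)+\Delta_{-y}\chi_n(x)\big)\,\Pi(dy)\\
&+\int_{\{|y|\geq n,\ x+y\leq0\}}\Delta_y\chi_n(x)\,\Pi(dy).
\end{align*}
For fixed $n$, the second difference is $O(\min(1,y^2))$ in both $L^1$ and $L^\infty$. This justifies the limit and shows that $b_n\in L^1\cap L^\infty$. Finally,
$$
\|b_n\|_\infty\ \leq\ \frac c{n^2}+c\int\min(1,y^2/n^2)\,\Pi(dy)\ \to\ 0 .\qedhere
$$
\end{proof}

\begin{assertion}\label{equil}
For $q>0$, the function $h_q$ is the element of least $\ce_q^H$-norm in $\chi+W_0(H)$, and
\begin{equation}\label{mass}
q\int_0^\infty h_q(x)\,dx\ =\ \ce_q^H(h_q)\ =\ \inf_{v\in\mathcal C}\ce_q^H(v).
\end{equation}
\end{assertion}

\begin{proof}
Let $h$ be the element of least norm. It is $\ce_q^H$-orthogonal to $W_0(H)$, and $h-\chi_n\in W_0(H)$ for every $n$. By Proposition \ref{form} and Lemma \ref{cutoff}, the projection of $\chi$ onto $W_0(H)$ is $R_q(q\chi+b_1)$. Hence $h\in L^1(H)$.

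Let $g\in C_c(H)$ and $f:=R_qg$, so that $f\in L^1(H)\cap W_0(H)$. Then
$$
(g,h-\chi_n)\ =\ \ce_q^H(f,h-\chi_n)\ =\ -\ce_q^H(f,\chi_n)\ =\ -(f,q\chi_n+b_n).
$$
Letting $n\to\infty$ and using the symmetry of $R_q$ gives
$$
(g,h)\ =\ (g,1)-q(f,1)\ =\ (g,1-qR_q1)\ =\ (g,h_q).
$$
Thus $h=h_q$ almost everywhere. Similarly,
$$
\ce_q^H(h)\ =\ \ce_q^H(h,\chi_n)\ =\ (h,q\chi_n+b_n)\ \to\ q\int_0^\infty h\,dx .
$$
The second equality in (\ref{mass}) holds because the restrictions to $H$ of the functions in $\mathcal C$ form the set $\chi+C_c^\infty(H)$.
\end{proof}

It remains to estimate the infimum in (\ref{mass}). Replacing $v\in\mathcal C$ by its even part does not increase $\ce_q(v)$, and an even function satisfies $\ce_q^H(v)\leq\ce_q(v)/2$. So the first part of Lemma \ref{cap} gives
\begin{equation}\label{upper}
\ce_q^H(h_q)\ \leq\ \frac1{2u_q}.
\end{equation}
By (\ref{trace}), the infimum is at least $1/(Cu_q)$. Together with (\ref{mass}), these two bounds prove the theorem. \hfill$\Box$

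\section{Proof of Theorem \ref{class}}\label{pclass}

As $q\downarrow0$, we have $u_q\uparrow u_0$ and $h_q(x)\uparrow h_0(x):=\mmp_x\{\zeta<\infty\}$. On $\{t<T_1\}$ the censored and the free path agree up to time $t$. Therefore, for $q\geq0$ and $t>0$,
\begin{equation}\label{markov}
0\ \leq\ h_q(x)-\me_x\big[e^{-qt}h_q(x+X_t);\,t<T_1\big]\ \leq\ \mmp_x\{T_1\leq t\}.
\end{equation}

Assume that $u_1=\infty$. Theorem \ref{main} gives $h_1=0$, and hence $h_0=0$, almost everywhere. If the resolvent is absolutely continuous, integrate (\ref{markov}) with $q=0$ against $\lambda e^{-\lambda t}dt$. The expectation vanishes, so $h_0(x)\leq\me_xe^{-\lambda T_1}$. The right-hand side tends to zero as $\lambda\to\infty$, which proves (i).

From now on let $u_1<\infty$. Then $e^{-t\psi}$ is integrable, so $X_t$ has a density for each $t>0$. Consequently $\psi(\xi)>0$ for $\xi\neq0$ and $\psi(\xi)\to\infty$ as $|\xi|\to\infty$. Also $\psi(\xi)\geq c\xi^2$ near $0$. It follows that
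$$
\rho(x)\ :=\ \frac1\pi\int_\mr\frac{1-\cos x\xi}{\psi(\xi)}\,d\xi
$$
is finite and continuous, with $\rho(0)=0$. Apply (\ref{key}) to $\varphi=\varepsilon^{-1}(1_{(x,x+\varepsilon)}-1_{(z,z+\varepsilon)})$, for which $N_q(\varphi)\leq\rho(x-z)$, and let $\varepsilon\downarrow0$. This gives
$$
|v(x)-v(z)|^2\ \leq\ C\rho(x-z)\,\ce_q^H(v),\qquad v\in\mathcal C,\quad x,z\geq0 .
$$
Choose $v_k\in\mathcal C$ converging to $h_q$ in $W(H)$. These functions are equicontinuous on $[0,\infty)$ and equal $1$ at $0$. Hence $h_q$ agrees almost everywhere with a continuous function, which takes the value $1$ at $0$ and satisfies the same inequality. Since $X_t$ has a density, letting $t\downarrow0$ in (\ref{markov}) shows that the two functions agree at every $x>0$. Now use (\ref{upper}) and let $q\downarrow0$. With $h_0(0):=1$ we obtain
\begin{equation}\label{modulus}
|h_0(x)-h_0(z)|^2\ \leq\ \frac{C\rho(x-z)}{2u_0},\qquad x,z\geq0 .
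\end{equation}
If $u_0=\infty$, then $h_0\equiv1$, which is (ii).

Let $u_0<\infty$. By (\ref{modulus}), $h_0$ is continuous and exceeds $1/2$ near $0$. Apply (\ref{key}) to $\varphi_n:=n^{-1}1_{(0,n)}$ and $v=h_q$, use (\ref{upper}), and let $q\downarrow0$. We get
$$
\Big(\frac1n\int_0^nh_0\,dx\Big)^2\ \leq\ \frac C{4\pi u_0}\int\frac{|\widehat\varphi_n(\xi)|^2}{\psi(\xi)}\,d\xi\ \to\ 0,\qquad n\to\infty,
$$
by dominated convergence. Hence $h_0<1/2$ on some interval.

By the strong Markov property, (iii) follows once we show that $x+X$ enters any given compact interval $I\subset(0,\infty)$ of positive length before $T_1$ with positive probability. Choose $\delta>0$ with $2\delta<\min(x,\min I,|I|)$. Remove from $X$ the jumps of modulus greater than $\delta$. The remaining process is symmetric, and it is non-zero because $\psi$ is unbounded. With probability $1/2$ each, it therefore leaves $(-\delta,\delta)$ into $[\delta,2\delta]$ or into $[-2\delta,-\delta]$. The removed jumps are independent of it and have finite rate, so $X$ itself makes either move with positive probability. Finitely many moves in the direction of $I$ lead into $I$ without leaving $(0,\infty)$. \hfill$\Box$

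\begin{rem}\label{example}
The size of the jumps, up to a factor $2$, does not decide absorption. Let $s_k:=\exp(2^k)$, $m_k:=4^ks_k^4$ and $n_k:=2^ks_k^3$, and give mass $m_k$ to each of the points $\pm1/n_k$, $k\in\mn$. Since $m_k/n_k^2=s_k^{-2}$, this is a L\'evy measure, and $\psi(\xi)=2\sum_jm_j(1-\cos(\xi/n_j))$.

For integers $1\leq l\leq s_k$ and $|\xi-2\pi ln_k|\leq l2^ks_k^2$, the terms with $j<k$, with $j=k$ and with $j>k$ each contribute at most $cl^24^ks_k^2$. These intervals are disjoint. So for each $k$ they contribute at least $c2^{-k}\sum_{l\leq s_k}l^{-1}\geq c$ to $u_1$, and case (i) occurs.

Now spread the mass at $\pm1/n_k$ uniformly over $\pm[1/n_k,2/n_k]$. The new exponent is at least $c(m_k+\xi^2/s_{k+1}^2)$ on $[n_k,n_{k+1}]$. This interval contributes at most $cs_{k+1}/\sqrt{m_k}=c2^{-k}$ to $u_1$. Thus $u_1<\infty$, and absorption occurs.
\end{rem}

\section{Proof of Theorem \ref{poly}}\label{ppoly}

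Since $D$ is bounded, $1\in W(D)$. If $1\in W_0(D)$, then (\ref{weak}) with $v=1$ gives $(R_1g,1)=(g,1)$ for all $g\in L^2(D)$, so $R_11=1$ almost everywhere. Conversely, if $R_11=1$ almost everywhere, then $1\in W_0(D)$ by Proposition \ref{form}. We must therefore show that $1\in W_0(D)$ if and only if (\ref{polar}) holds for all faces. When considering one face, we choose coordinates $x=(x_1,x')$ in which it lies in $\partial H$ and $D\subset H$. A bar marks quantities associated with the first coordinate of $X$.

Assume that (\ref{polar}) holds for this face. By Lemma \ref{cap} there are $\eta_k\in\mathcal C$ with $\bar\ce_1(\eta_k)\to0$. Let $w\in C_c^\infty(\mr^d)$ and $w_k(x):=w(x)\eta_k(x_1)$. Then
$$
|\Delta_yw_k(x)|\ \leq\ |w(x+y)|\,|\Delta_{y_1}\eta_k(x_1)|+|\eta_k(x_1)|\,|\Delta_yw(x)| .
$$
Uniformly in $x_1$, we have $\int w^2dx'\leq c$ and $\int(\Delta_yw)^2dx'\leq c\min(1,|y|^2)$. Using the product rule for the Gaussian part, we obtain $\ce_1(w_k)\leq c\,\bar\ce_1(\eta_k)\to0$. Thus $w$ is the limit in $W(\mr^d)$ of the test functions $w-w_k$. They vanish near $\partial H$ and wherever $w$ vanishes.

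If (\ref{polar}) holds for all faces, start with a test function equal to $1$ on $D$ and apply this approximation to one face after another. The resulting functions vanish near $\partial D$. Hence $1\in W_0(D)$.

Now assume that (\ref{polar}) fails for some face, so that $\bar u_1<\infty$. Suppose that $v_k\in C_c^\infty(D)$ and $v_k\to1$ in $W(D)$. Choose a ball $B$ of radius $r$ centred on this face such that the concentric ball $B'$ of radius $2r$ satisfies $B'\cap D=B'\cap H$. Let $0\leq w\in C_c^\infty(B)$ be positive at the centre, and put $w_k:=w\,(1-v_k)$ on $H$.

If $x,x+y\in H$, $|y|<r$ and $\Delta_yw_k(x)\neq0$, then both points lie in $D$, and
$$
|\Delta_yw_k(x)|\ \leq\ c\,|\Delta_yv_k(x)|+c\,|y|\,|1-v_k(x)| .
$$
The jumps with $|y|\geq r$ contribute at most $c\|w_k\|_2^2$ to the energy. With the product rule for the Gaussian part, we find $\ce_1^H(w_k)\leq c\,\ce_1^D(1-v_k)\to0$.

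Put $f_k(t):=\int w_k(t,x')\,dx'$ for $t\geq0$. For $t>0$ and $t+y_1>0$,
$$
\Delta_{y_1}f_k(t)=\int\Delta_yw_k(t,x')\,dx',\qquad a_{j,1}f_k'(t)=\int a_j\cdot\nabla w_k(t,x')\,dx',
$$
where $a_{j,1}$ is the first coordinate of $a_j$. The integrands are supported in sets of uniformly bounded measure. By the Cauchy--Schwarz inequality, $\bar\ce_1^{(0,\infty)}(f_k)\leq c\,\ce_1^H(w_k)\to0$. But $f_k(0)=\int w(0,x')\,dx'$ is positive and does not depend on $k$. This contradicts (\ref{trace}), so $1\notin W_0(D)$. \hfill$\Box$

\section{Recurrence of random walks with a barrier}\label{walks}

We now apply the results to the symmetric counterpart of the walk in \cite{IM2}. Let $\xi_1,\xi_2,\ldots$ be independent copies of a symmetric random vector in $\mz^d$, and put $S_0:=0$ and $S_k:=\xi_1+\cdots+\xi_k$. Let $\mz_+^d:=\{x\in\mz^d:x_1\geq0\}$. For $x\in\mz^d_+$ define $B_0:=x$ and
$$
B_k\ :=\ B_{k-1}+\xi_k1_{\{B_{k-1}+\xi_k\in\mz_+^d\}},\qquad k\in\mn .
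$$
This is the Metropolis chain for counting measure on $\mz_+^d$. By Rayleigh's monotonicity principle it is recurrent if the free walk is. The converse is less clear, since the tails of the step distribution do not determine recurrence \cite{She}. It is true nevertheless.

\begin{thm}\label{rw}
For every symmetric step distribution on $\mz^d$ and every $x\in\mz_+^d$,
$$
\sum_{k\geq0}\mmp\{S_k=0\}\ \leq\ \sum_{k\geq0}\mmp\{B_k=x\}\ \leq\ C\sum_{k\geq0}\mmp\{S_k=0\}.
$$
In particular, $x$ is recurrent for the walk with a barrier if and only if the free walk is recurrent.
\end{thm}

\begin{proof}
Let $X$ be the free walk run at the times of a Poisson process of rate one. Let $D=H$, and let $g$ be the indicator of $x+(0,1)^d$. Started from a point of this cube, $Z$ keeps its fractional part, and its integer part is the walk $B$ run at the same times. Hence
$$
(g,R_qg)=\sum_{k\geq0}\frac{\mmp\{B_k=x\}}{(1+q)^{k+1}},\qquad N_q(g)=\sum_{k\geq0}\frac{\mmp\{S_k=0\}}{(1+q)^{k+1}} .
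$$
Since $\Pi$ is finite, $W_0(H)=L^2(H)$. So Proposition \ref{form} and the definition of $N_q$ give
$$
(g,R_qg)=\sup_{0\neq v\in L^2(H)}\frac{(g,v)^2}{\ce_q^H(v)},\qquad N_q(g)=\sup_{0\neq v\in L^2(\mr^d)}\frac{(g,v)^2}{\ce_q(v)} .
$$
Restriction to $H$ does not increase the energy, whence $N_q(g)\leq(g,R_qg)$. By (\ref{key}), $(g,R_qg)\leq CN_q(g)$. Let $q\downarrow0$.
\end{proof}

\section{Possible generalizations}\label{general}

Symmetry cannot simply be dropped from Theorem \ref{class}. The negative of a stable subordinator does not hit points, yet its censored version is absorbed \cite{DTX}. Thus a criterion for all L\'evy processes, which would answer the question of \cite{CCR} in full, must have a different form. When the resolvent is singular, we also do not know whether the exceptional null set in Theorem \ref{class}(i) can be non-empty.

The uniform bound of Theorem \ref{ext} fails for a quadrant. Let $D=(0,\infty)^2$, let $\Pi$ give unit mass to $\pm(1,-1)$ and $\pm(-1,2)$, and let $v$ be the indicator of the unit square. Every jump from the square leaves $D$, so $\ce_q^D(v)=q$. However, two free jumps carry the square to its translate by $(0,1)$, where $v=0$. So the energy of every extension is bounded below by a positive constant that does not depend on $q$.

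Theorem \ref{poly} avoids this obstacle because it uses only the interiors of the faces. For curved boundaries, the problem of absorption under an arbitrary symmetric L\'evy measure remains open.

\end{document}
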